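\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\CJ}{\mathcal J}\newcommand{\CA}{\mathcal A}\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}\newcommand{\CR}{\mathcal R}
\newcommand{\Jac}{\mathbf J}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\mathrm{Re}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Kuznetsov Trace Formula in Real Rank One]{On the Kuznetsov Trace Formula for Groups of Real Rank One and Their Products}
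\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kuznetsov trace formula, with all $K$-types and with a freely chosen weight on the Kloosterman sums, for every simple Lie group of real rank one with finite center and for all finite products of such groups. The discrete subgroup is only required to have a cusp of full rank, and its covolume may be infinite. The main step is a kernel formula for matrix-valued Bessel functions. We evaluate these functions for $\SO_0(n+1,1)$; the case $n=2$ contains the formula of Qi for $\PGL_2(\BC)$.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

The trace formula of Kuznetsov \cite{Kuz} and Bruggeman \cite{Bru} connects Kloosterman sums with Fourier coefficients of automorphic forms. In its first form one prescribes a weight on the spectrum. In its second form, which is the subject of this note, one prescribes a weight on the moduli of the Kloosterman sums, and non-spherical representations then enter in general. Cogdell and Piatetski-Shapiro \cite{CPS} obtained the second form for $\PGL_2(\BR)$ from one Poincar\'e series built on the open Bruhat cell, and recognized its integral kernels as the Bessel functions of representations.

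For $\PSL_2(\BC)$, a formula with all $K$-types was found by Bruggeman and Motohashi \cite{BMo} for the group $\PSL_2(\BZ[i])$, and carried over to congruence groups over imaginary quadratic fields by Lokvenec-Guleska \cite{LG}; see Maga \cite{Mag} for the first form over number fields. Qi \cite{Qi1} proved the second form for every cofinite non-cocompact $\Gamma\subset\PGL_2(\BC)$, for the Kloosterman sums at one cusp and weights in $C_c^\infty(\BC^\times)$. He follows \cite{CPS} and uses his kernel formula \cite[\S 18]{Qi2}, which comes from the local functional equation for $\GL_2\times\GL_1$.

Less is known for the other groups of real rank one. Miatello and Wallach established a spherical formula for all these groups \cite{MW1} and for their products \cite{MW2}. But a modulus is an element of the Levi subgroup $L=MA$, and a spherical formula, whose test function has one variable for each factor, does not yield arbitrary weights on $L$. For $\SO(n,1)$, Cogdell, Li, Piatetski-Shapiro and Sarnak \cite{CLPSS} used the full spectrum to continue the Kloosterman--Selberg zeta function meromorphically, and Poincar\'e series for $\SU(2,1)$ are studied in \cite{BMi}. As far as we know, the only groups of rank one for which the second form has been proved, with its kernels determined, are those locally isomorphic to $\SL_2(\BR)$ or $\SL_2(\BC)$. (For $\GL_3(\BR)$, see Buttcane \cite{But}.) The argument of \cite{CPS,Qi1} does not transfer directly: Whittaker functionals are no longer unique, the Kirillov model is lost when the unipotent radical is not abelian, and the $\GL_2\times\GL_1$ functional equation is not at hand.

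\medskip

In this note we prove the second form for all groups of real rank one, namely those locally isomorphic to $\SO_0(n,1)$, $\SU(n,1)$, $\mathrm{Sp}(n,1)$ or $F_{4(-20)}$, and for all their finite products (Theorem \ref{thm: main}). This includes $\SL_2$ over an arbitrary number field, a case raised in the introduction of \cite{Qi1}. Already for $\PGL_2(\BC)$ the result goes beyond \cite{Qi1}: the covolume may be infinite, the two cusps may differ, and the weight need be neither infinitely differentiable nor compactly supported. We also bound the spectral side, with absolute values inside, uniformly as the moduli grow.

The main point is Theorem \ref{thm: kernel}. A Whittaker functional on a principal series is a distribution on the flag manifold $P\bs G$, and in rank one it is singular at one point only. An element of the open Bruhat cell moves this point. The Bessel function is therefore a pairing of two distributions with \emph{disjoint} singular supports, which exists for every value of the spectral parameter and can be written down at once. Exactness of the Whittaker functor then covers all unitary representations, so that no classification is needed.

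Several ingredients have precedents. We take from \cite{CPS,Qi1} the use of one Poincar\'e series on the open cell, and from \cite{CHM} the view of Jacquet integrals as distributions. Integrals of the shape \eqref{eq: Bessel} are classical for $\SL_2$ \cite{GGPS,BMo}. For $\GL_n(\BR)$ they were proposed by Buttcane, and Kim \cite{Kim} has recently given them a meaning near the tempered parameters and identified them with the Kuznetsov kernels, on the assumption that the latter have a representation by Whittaker integrals. Lemma \ref{lem: reproducing} is a version of the familiar use of a parametrix in place of the Dixmier--Malliavin theorem.

Finally, we indicate the limits of the result. The spectral measure is explicit for irreducible lattices, and is abstract for general $\Gamma$. The kernel is given by the integral \eqref{eq: Bessel} for all groups, and is evaluated as a series for $\SO_0(n+1,1)$. We treat neither the first form of the formula nor non-abelian Fourier coefficients.

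\section{Notations and Statement of Theorem}

\subsection{ }
Let $G=G_1\times\dots\times G_r$, where each $G_\nu$ is a connected simple Lie group of real rank one with finite center. Fix an Iwasawa decomposition $G=NAK$. Let $M$ be the centralizer of $A$ in $K$, and put $L=MA$ and $P=NL$. Fix $w\in K$ with $waw^{-1}=a^{-1}$ for $a\in A$. All these objects, and the measures below, are products over $\nu$.

For $c=ma\in L$, let $|c_\nu|$ be the scalar by which $a$ acts on the simple root space in $\mathrm{Lie}\,N_\nu$. For $s\in\BC^r$ write $|c|^s=\prod_\nu|c_\nu|^{s_\nu}$, and define $\rho\in\BR^r$ by $d(cnc^{-1})=|c|^{2\rho}dn$. Let $A^+$ be the set of $a\in A$ with all $|a_\nu|\geq1$.

Fix a Haar measure $dn$ on $N$, give $K$ and $M$ mass $1$, and put $d^\times c=dm\prod_\nu d|c_\nu|/|c_\nu|$. The open Bruhat cell $G^\circ=NwLN$ is diffeomorphic to $N\times L\times N$, and we normalize the Haar measure on $G$ by
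\begin{equation}\label{eq: Haar}
dg=|c|^{2\rho}\,dn_1\,d^\times c\,dn_2,\qquad g=n_1wcn_2 .
\end{equation}
Right translation is denoted by $R$. Hermitian forms are linear in the first variable. The norm $\|F\|_{C^\kappa}$ of a function on $L$ is formed with left invariant derivatives.

\subsection{ }
Let $\Gamma\subset G$ be a discrete subgroup. A cusp $\fra$ (of full rank) is a parabolic subgroup $g_\fra^{-1}Pg_\fra$ such that $\Lambda_\fra=g_\fra\Gamma g_\fra^{-1}\cap N$ is cocompact in $N$; the element $g_\fra\in G$ is fixed once and for all. Let $|\Lambda_\fra|$ be the covolume of $\Lambda_\fra$.

We fix two cusps, possibly equal, with data $g_1,\Lambda_1$ and $g_2,\Lambda_2$. For $i=1,2$, let $\psi_i$ be a unitary character of $N$ that is trivial on $\Lambda_i$ and \emph{non-degenerate}, that is, nontrivial on every $N_\nu$. For $\varphi\in C^\infty(\Gamma\bs G)$ put
\[
W^i_\varphi(g)=\int_{\Lambda_i\bs N}\varphi(g_i^{-1}ng)\,\overline{\psi_i(n)}\,dn .
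\]

\subsection{ }\label{sec: principal}
Let $(\sigma,V_\sigma)$ be an irreducible unitary representation of $M$, let $s\in\BC^r$, and put $\sigma_s(ma)=|a|^s\sigma(m)$. The principal series $I(\sigma,s)$ is the space of smooth $\phi:G\to V_\sigma$ with $\phi(ncg)=\sigma_{s+\rho}(c)\phi(g)$. The form
\[
\langle\phi,\phi'\rangle=\int_N\langle\phi(wn),\phi'(wn)\rangle\,dn
\]
on $I(\sigma,s)\times I(\sigma,-\bar s)$ is non-degenerate and $G$-invariant. Let $\psi$ be a non-degenerate unitary character of $N$. The Jacquet integral
\[
\Jac_\psi\phi=\int_N\phi(wn)\,\overline{\psi(n)}\,dn\ \in V_\sigma
\]
converges absolutely if all $\Re s_\nu>0$. By a $\psi$-functional we mean a continuous linear form that transforms under $N$ by $\psi$. We use the following published results.

\begin{itemize}
\item[(W1)] As a distribution in $\phi|_K$, $\Jac_\psi$ extends to an entire function of $s$. For every $s$, the map $v\mapsto\langle\Jac_\psi(\cdot),v\rangle$ is a bijection from $V_\sigma$ onto the space of $\psi$-functionals on $I(\sigma,s)$. See \cite[Theorem 15.4.1]{Wal} or \cite[\S\S 6, 7]{CHM}.
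\item[(W2)] If $(\pi,V_\pi)$ is irreducible and unitary, there is a continuous $G$-embedding $\iota$ of the smooth vectors $V_\pi^\infty$ into some $I(\sigma,s)$. It has a continuous equivariant adjoint $\iota^*:I(\sigma,-\bar s)\to V_\pi^\infty$. These are consequences of Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite[Chapters 3, 11]{Wal}.
\item[(W3)] Every $\psi$-functional on $V^\infty_\pi$ is the pullback by $\iota$ of one on $I(\sigma,s)$. This is the exactness of the Whittaker functor \cite[\S 8]{CHM}.
\end{itemize}

For $\theta\in\prod_\nu[0,\rho_\nu]$, let $\Xi_\theta$ be the spherical function of $I(1,\theta)$. It satisfies $\Xi_\theta(g^{-1})=\Xi_\theta(g)$ and the standard bound
\begin{equation}\label{eq: Xi}
\Xi_\theta(a)\ll|a|^{\theta-\rho}\prod_\nu(1+\log|a_\nu|),\qquad a\in A^+ .
\end{equation}
We call a unitary representation $\pi$ \emph{$\theta$-tempered} if
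\begin{equation}\label{eq: tempered}
\int_K\int_K|\langle\pi(kgk')x,y\rangle|^2\,dk\,dk'\leq\Xi_\theta(g)^2\|x\|^2\|y\|^2
\end{equation}
for all $g,x,y$. As $\Xi_\rho=1$, every $\pi$ is $\rho$-tempered. By Cowling \cite{Cow}, an irreducible $\pi$ is $\theta$-tempered once its $K$-finite matrix coefficients are $O(\Xi_\theta)$; in particular tempered representations are $0$-tempered.

\subsection{ }\label{sec: def Bessel}
Suppose first that $r=1$. For $u\in N\smallsetminus\{1\}$ the element $wuw^{-1}$ lies in $G^\circ$, so there are unique $b(u)\in L$ and $u^*\in N$ with
\[
wuw^{-1}\in N\,b(u)\,w\,u^* .
\]
For $a\in A$ we have $b(aua^{-1})=a^{-2}b(u)$. Hence $\|u\|=|b(u)|^{-1/2}$ satisfies $\|aua^{-1}\|=|a|\,\|u\|$. We define the \emph{Bessel function} $\CJ_{\sigma,s}:L\to\mathrm{End}(V_\sigma)$ by
\begin{equation}\label{eq: Bessel}
\CJ_{\sigma,s}(c)=\sigma_s(wc^{-1}w^{-1})\int_N^{\mathrm{reg}}\sigma_{s+\rho}(b(u))\,\psi_1(u^*)\,\overline{\psi_2(c^{-1}uc)}\,du .
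\end{equation}
The integrand has norm $\|u\|^{-2\Re s-2\rho}$, so the integral over $\|u\|>1$ converges for $\Re s>0$ and the integral over $\|u\|\leq1$ converges for $\Re s<0$. We shall see in Theorem \ref{thm: kernel} that both extend to entire functions of $s$, and $\int^{\mathrm{reg}}$ stands for the sum of the two extensions. For general $r$ we put $\CJ_{\sigma,s}(c)=\bigotimes_\nu\CJ_{\sigma_\nu,s_\nu}(c_\nu)$, where $\sigma=\bigotimes_\nu\sigma_\nu$. The Bessel transform of $F\in C_c(L)$ is
\[
\widehat F(\sigma,s)=\int_LF(c)\,\CJ_{\sigma,s}(c)\,d^\times c .
\]

\subsection{Main Theorem}

\begin{thm}\label{thm: main}
Let $G$, $\Gamma$, $\psi_1$, $\psi_2$ be as above. Put $\kappa=2\dim P+3$ and let $F\in C_c^\kappa(L)$.

{\rm(1)} We have, with absolute convergence,
\begin{equation}\label{eq: main}
\sum_{c\in L}\frac{Kl_\Gamma(c;\psi_1,\psi_2)}{|c|^\rho}F(c)=\int_\Pi\big\langle\widehat F(\sigma_\pi,s_\pi)\,\CG_\pi\CA_1(\pi),\CA_2(\pi)\big\rangle\,d\pi .
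\end{equation}
Here $Kl_\Gamma$ is the Kloosterman sum of \S{\rm\ref{sec: Kloosterman}} and $(\Pi,d\pi)$ is the spectrum of $L^2(\Gamma\bs G)$ as in \S{\rm\ref{sec: spectral}}. The parameters $(\sigma_\pi,s_\pi)$, the Fourier coefficients $\CA_i(\pi)\in V_{\sigma_\pi}$ and the local factor $\CG_\pi\in\mathrm{End}(V_{\sigma_\pi})$ are defined in \S{\rm\ref{sec: coefficients}}.

{\rm(2)} If $\Gamma$ is an irreducible lattice, the right side of \eqref{eq: main} equals
\begin{multline*}
\sum_{\pi\in\Pi_d(\Gamma)}\big\langle\widehat F(\sigma_\pi,s_\pi)\,\CG_\pi\CA_1(\pi),\CA_2(\pi)\big\rangle\\
+\sum_\fra\frac1{4\pi v_\fra|\Lambda_\fra|}\sum_{(\sigma,s,e)\in\mathfrak X_\fra}\dim\sigma\int_\BR\big\langle\widehat F(\sigma,s+it\rho)Z_1,Z_2\big\rangle\,dt ,
\end{multline*}
in the notation of \S{\rm\ref{sec: Eisenstein}}, where $Z_i=Z_i^\fra(\sigma,s+it\rho,e)$ are the Fourier coefficients of the Eisenstein series.

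{\rm(3)} Let $\Pi'\subset\Pi$ be a measurable set of $\theta$-tempered representations and let $C\subset L$ be compact. If $a\in A^+$ and $F$ is supported in $Ca$, then
\begin{equation}\label{eq: main bound}
\int_{\Pi'}\big|\big\langle\widehat F(\sigma_\pi,s_\pi)\,\CG_\pi\CA_1(\pi),\CA_2(\pi)\big\rangle\big|\,d\pi\ll\|F\|_{C^\kappa}\,|a|^\theta\prod_\nu(1+\log|a_\nu|),
\end{equation}
with an implied constant independent of $a$, $F$ and $\Pi'$.
\end{thm}

\begin{cor}\label{cor: noncompact}
Let $\Pi'$ be as in {\rm(3)}, and suppose that for each $\pi\notin\Pi'$ one of the two functionals \eqref{eq: coefficient} vanishes. Let $\varepsilon>0$. Let $F\in C^\kappa(L)$ vanish unless all $|c_\nu|\geq\varepsilon$, and let its left invariant derivatives of orders $0,\dots,\kappa$ be $O(\prod_\nu|c_\nu|^{-\theta_\nu-\varepsilon})$. Then \eqref{eq: main} holds for $F$ in the following sense. Take $\chi\in C_c^\infty(\BR)$ equal to $1$ near $0$ and put $F_T(c)=F(c)\prod_\nu\chi(|c_\nu|/T)$. As $T\to\infty$, the left side of \eqref{eq: main} for $F_T$ converges, the integrand on the right converges in $L^1(\Pi)$, and the first limit is the integral of the second.
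\end{cor}

\begin{rem}
Under the hypothesis of the corollary on $\Pi'$, the right side of \eqref{eq: main bound} bounds the sum of Kloosterman sums in \eqref{eq: main}. This is a smoothed estimate of Linnik--Selberg type in which the $M$-component of the modulus may be localized. We have not tried to minimize $\kappa$.

For $G=\SO_0(n+1,1)$ the function $\CJ_{\sigma,s}$ is evaluated in Theorem \ref{thm: series}. In \S\ref{sec: PGL2} we check that, for $G=\PGL_2(\BC)$, $\Gamma$ cofinite, $g_1=g_2=1$ and $F$ smooth, part (2) is exactly \cite[Theorem 2.1]{Qi1}.
\end{rem}

\section{\texorpdfstring{Spectral Analysis of $L^2(\Gamma\bs G)$}{Spectral Analysis}}

\subsection{The Spectral Decomposition}\label{sec: spectral}
Write $(\cdot,\cdot)$ for the inner product of $L^2(\Gamma\bs G)$, and decompose this space as a direct integral of irreducible unitary representations $(\pi,V_\pi)$ over a measure space $(\Pi,d\pi)$, in which an isomorphism class may be repeated. By the Gelfand--Kostyuchenko method \cite[\S 2]{Ber}, after removing a null set from $\Pi$ there are continuous $G$-maps
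\[
\Phi_\pi:C_c^\infty(\Gamma\bs G)\to V_\pi^\infty,\qquad E_\pi:V_\pi^\infty\to C^\infty(\Gamma\bs G)
\]
such that, for $\varphi,\varphi'\in C_c^\infty(\Gamma\bs G)$ and $x\in V_\pi^\infty$,
\begin{equation}\label{eq: Parseval}
\langle\Phi_\pi\varphi,x\rangle=(\varphi,E_\pi x),\qquad(\varphi,\varphi')=\int_\Pi\langle\Phi_\pi\varphi,\Phi_\pi\varphi'\rangle\,d\pi .
\end{equation}
Parts (1) and (3) of Theorem \ref{thm: main} will be proved for any family $(\Pi,d\pi,\Phi_\pi,E_\pi)$ satisfying \eqref{eq: Parseval}. We write $\varphi_\pi=E_\pi\Phi_\pi\varphi$.

On a unitary representation put $\|x\|_j^2=\sum_D\|\pi(D)x\|^2$, where $D$ runs over the monomials of degree at most $j$ in a fixed basis of $\mathrm{Lie}\,G$. By \eqref{eq: Parseval},
\begin{equation}\label{eq: Sobolev Parseval}
\int_\Pi\|\Phi_\pi\varphi\|_j^2\,d\pi=\|\varphi\|_j^2 .
\end{equation}

\subsection{Eisenstein Series}\label{sec: Eisenstein}
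In this subsection $\Gamma$ is an irreducible lattice. It has rank one, by \cite{GR} if $r=1$ and by Margulis' arithmeticity theorem if $r>1$. Let $\fra$ run over the finitely many cusps modulo $\Gamma$. The projection $\Delta_\fra$ of $g_\fra\Gamma g_\fra^{-1}\cap P$ to $L$ is a cocompact lattice in $\{c:|c|^\rho=1\}$. Let $v_\fra$ be the volume of $\Delta_\fra\bs\{c:0\leq\log|c|^\rho\leq1\}$.

Let $\mathfrak X_\fra$ be the countable set of triples $(\sigma,s,e)$, where $\sigma\in\widehat M$, $s$ runs over representatives of $i\BR^r/i\BR\rho$, and $e$ runs over an orthonormal basis of the vectors in $V_\sigma$ fixed by $\sigma_s(\Delta_\fra)$. For $\phi\in I(\sigma,s+z\rho)$, the Eisenstein series
\[
E_\fra(g;\phi,e)=\sum_{\gamma\in(g_\fra\Gamma g_\fra^{-1}\cap P)\bs g_\fra\Gamma}\langle\phi(\gamma g),e\rangle
\]
converges for $\Re z>1$ and continues to the line $z=it$.

Langlands' spectral theorem \cite{Lan} says that \eqref{eq: Parseval} holds for the following family. First, take the set $\Pi_d(\Gamma)$ of summands in an orthogonal decomposition of the discrete spectrum into irreducibles, with counting measure and with $E_\pi$ the inclusion. Second, for each $\fra$ and $(\sigma,s,e)\in\mathfrak X_\fra$, take
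\begin{equation}\label{eq: Eisenstein measure}
V_\pi^\infty=I(\sigma,s+it\rho),\qquad E_\pi\phi=E_\fra(\cdot\,;\phi,e),\qquad d\pi=\frac{\dim\sigma}{4\pi v_\fra|\Lambda_\fra|}\,dt\qquad(t\in\BR).
\end{equation}
Here $E_\pi$ extends from $K$-finite to smooth vectors by the Casselman--Wallach theorem, and we discard the null set of $t$ for which the principal series is reducible.

\subsection{Fourier Coefficients}\label{sec: coefficients}
We return to an arbitrary $\Gamma$. For each $\pi\in\Pi$ choose an embedding $\iota_\pi:V_\pi^\infty\to I(\sigma_\pi,s_\pi)$ as in (W2). The map $x\mapsto W^i_{E_\pi x}(1)$ is a $\psi_i$-functional. By (W3) and (W1) there is a vector $\CA_i(\pi)\in V_{\sigma_\pi}$ such that
\begin{equation}\label{eq: coefficient}
W^i_{E_\pi x}(1)=\langle\Jac_{\psi_i}\iota_\pi x,\CA_i(\pi)\rangle,\qquad x\in V_\pi^\infty .
\end{equation}
Thus the coordinates of $\CA_i(\pi)$ are the complex conjugates of the coefficients of Jacquet's Whittaker functions in the Fourier expansion at the $i$-th cusp. By (W1) there is also a unique $\CG_\pi\in\mathrm{End}(V_{\sigma_\pi})$ with
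\begin{equation}\label{eq: gamma}
\langle\Jac_{\psi_1}\iota_\pi\iota_\pi^*\phi',v\rangle=\langle\Jac_{\psi_1}\phi',\CG_\pi v\rangle,\qquad\phi'\in I(\sigma_\pi,-\bar s_\pi),\ v\in V_{\sigma_\pi}.
\end{equation}
It depends only on $\iota_\pi$ and $\psi_1$. If $\iota_\pi$ is an isometry onto a unitary principal series, then $\CG_\pi=1$. For a complementary series, $\iota_\pi\iota_\pi^*$ is a multiple of the Knapp--Stein operator; in the case of $\SO_0(n+1,1)$ its Fourier multiplier, and hence $\CG_\pi$, is computed in \cite{ABF}.

For the representations \eqref{eq: Eisenstein measure} we take $\iota_\pi=\mathrm{id}$ and write $Z_i^\fra(\sigma,s+it\rho,e)$ for $\CA_i(\pi)$. Part (2) of Theorem \ref{thm: main} is then a special case of part (1).

In general neither $\iota_\pi$ nor $\CA_i(\pi)$ is unique. It will follow from Lemma \ref{lem: spectral} and \S\ref{sec: proof} that the integrand in \eqref{eq: main} is independent of these choices and is measurable.

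\subsection{The Whittaker-Spectral Decomposition}
Put $p=\dim P$ and $q=\lceil p/2\rceil$, and let $l$ be the integer with $p+q<2l\leq p+q+2$. Then $2l+q\leq\kappa$. Since $\dim K=p-r$, we also have $q>\frac12\dim K$. Let $\overline P=wPw^{-1}$, choose a basis $Y_1,\dots,Y_p$ of its Lie algebra, and put $D_1=(Y_1^2+\dots+Y_p^2)^l$ and $D_2=1$.

\begin{lem}\label{lem: reproducing}
There are $u_1,u_2\in C_c^q(\Gamma\bs G)$ such that, for all $\varphi\in C^\infty(\Gamma\bs G)$,
\[
W^2_\varphi(1)=(R(D_1)\varphi,u_1)+(R(D_2)\varphi,u_2).
\]
\end{lem}

\begin{proof}
The set $N\overline P\cong N\times\overline P$ is open in $G$, and on it $dg=dn\,dy$ for a right Haar measure $dy$ on $\overline P$. The operator $R(D_1)$ on $\overline P$ is elliptic of order $2l$, and so is its transpose with respect to $dy$. A parametrix gives a compactly supported distribution $\beta_1$ and a function $\beta_2\in C_c^\infty(\overline P)$ with ${}^tR(D_1)\beta_1+\beta_2=\delta_1$. Moreover $\beta_1$ lies in every Sobolev space of order less than $2l-p/2$. As $2l>p+q$, we get $\beta_1\in C_c^q(\overline P)$.

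Apply this identity of distributions to $W_\varphi^2|_{\overline P}$. We obtain
\[
W^2_\varphi(1)=\sum_{j=1}^2\int_{\overline P}\int_{\Lambda_2\bs N}(R(D_j)\varphi)(g_2^{-1}ny)\,\overline{\psi_2(n)}\,\beta_j(y)\,dn\,dy .
\]
The function $f_j(ny)=\psi_2(n)\overline{\beta_j(y)}$, extended by zero, belongs to $C_c^q(\Lambda_2\bs G)$. By unfolding, $u_j(g)=\sum_{\gamma\in\Lambda_2\bs g_2\Gamma}f_j(\gamma g)$ has the required property.
\end{proof}

The lemma imposes no growth condition on $\varphi$, so it applies to every $\varphi_\pi$.

\begin{thm}\label{thm: Whittaker}
Let $\varphi\in C_c^\infty(\Gamma\bs G)$. Then, with absolute convergence,
\begin{equation}\label{eq: Whittaker}
W^2_\varphi(1)=\int_\Pi W^2_{\varphi_\pi}(1)\,d\pi .
\end{equation}
If $\Pi'$ is a measurable set of $\theta$-tempered representations, then
\begin{equation}\label{eq: Whittaker bound}
\int_{\Pi'}\big|W^2_{\varphi_\pi}(a^{-1})\big|\,d\pi\ll\Xi_\theta(a)\,\|\varphi\|_\kappa,\qquad a\in A^+,
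\end{equation}
uniformly in $a$, $\varphi$ and $\Pi'$.
\end{thm}

\begin{proof}
Choose $u_j^{(m)}\in C_c^\infty(\Gamma\bs G)$, supported in a fixed compact set, with $u_j^{(m)}\to u_j$ in $C^q$. Put $\varphi_j=R(\Ad(a)D_j)\varphi$ and
\[
T_m(\pi)=\sum_j\big(R(D_j)R(a^{-1})\varphi_\pi,u_j^{(m)}\big)=\sum_j\big\langle\pi(a^{-1})\Phi_\pi\varphi_j,\Phi_\pi u_j^{(m)}\big\rangle .
\]
By Lemma \ref{lem: reproducing}, $T_m(\pi)\to W^2_{\varphi_\pi}(a^{-1})$ for every $\pi$. By Cauchy--Schwarz and \eqref{eq: Parseval}, $(T_m)$ is a Cauchy sequence in $L^1(\Pi)$, and
\[
\int_\Pi T_m(\pi)\,d\pi=\sum_j\big(R(D_j)R(a^{-1})\varphi,u_j^{(m)}\big)\longrightarrow W^2_\varphi(a^{-1}).
\]
Taking $a=1$ gives \eqref{eq: Whittaker}.

Let $\pi$ be $\theta$-tempered. Apply \eqref{eq: tempered} to the $K$-derivatives of smooth vectors $x,y$, and use Sobolev's inequality on $K$ in each of the variables $k,k'$. Since $q>\frac12\dim K$, this gives $|\langle\pi(g)x,y\rangle|\ll\Xi_\theta(g)\|x\|_q\|y\|_q$ with a constant independent of $\pi$. By Cauchy--Schwarz and \eqref{eq: Sobolev Parseval},
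\[
\int_{\Pi'}|T_m(\pi)|\,d\pi\ll\Xi_\theta(a)\sum_j\|\varphi_j\|_q\,\|u_j^{(m)}\|_q .
\]
The norms $\|u_j^{(m)}\|_q$ are bounded. For $a\in A^+$, the operator $\Ad(a)$ is trivial on $\mathrm{Lie}\,L$ and contracts the negative root spaces, so it is uniformly bounded on $\mathrm{Lie}\,\overline P$. Hence $\|\varphi_j\|_q\ll\|\varphi\|_{2l+q}\leq\|\varphi\|_\kappa$, and Fatou's lemma yields \eqref{eq: Whittaker bound}.
\end{proof}

\section{Kloosterman Sums, Poincar\'e Series and the Kloosterman-Spectral Formula}

\subsection{Kloosterman Sums}\label{sec: Kloosterman}
For $c\in L$ put $\Gamma_c=g_1\Gamma g_2^{-1}\cap NwcN$ and
\[
Kl_\Gamma(c;\psi_1,\psi_2)=\sum_{n_1wcn_2\,\in\,\Lambda_1\bs\Gamma_c/\Lambda_2}\psi_1(n_1)\psi_2(n_2).
\]
The double cosets whose modulus $c$ lies in a given compact set have representatives in a compact subset of $G$, so they are finite in number. In particular the left side of \eqref{eq: main} is a finite sum.

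\subsection{Poincar\'e Series}
For $h\in C_c^\infty(G^\circ)$ define
\[
f_h(g)=\int_Nh(ng)\,\overline{\psi_1(n)}\,dn,\qquad P_h(g)=\sum_{\gamma\in\Lambda_1\bs g_1\Gamma}f_h(\gamma g).
\]
We have $f_h(ng)=\psi_1(n)f_h(g)$, and $f_h$ has compact support modulo $\Lambda_1$. So the series is locally finite and $P_h\in C_c^\infty(\Gamma\bs G)$. The map $h\mapsto P_h$ commutes with right translation and differentiation. For $h$ supported in a fixed compact set we therefore have
\begin{equation}\label{eq: norm Poincare}
\|P_h\|_\kappa\ll\|h\|_{C^\kappa}.
\end{equation}
Unfolding gives
\begin{equation}\label{eq: unfolding}
(P_h,\varphi)=\int_Gh(g)\,\overline{W^1_\varphi(g)}\,dg,\qquad\varphi\in C^\infty(\Gamma\bs G).
\end{equation}
The weight function attached to $h$ is
\[
F_h(c)=|c|^\rho\int_N\int_Nh(n_1wcn_2)\,\overline{\psi_1(n_1)\psi_2(n_2)}\,dn_1\,dn_2 .
\]
We now compute both sides of \eqref{eq: Whittaker} for $\varphi=P_h$.

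\subsection{The Geometric Side}

\begin{lem}\label{lem: geometric}
We have $W^2_{P_h}(1)=\sum_{c}Kl_\Gamma(c;\psi_1,\psi_2)\,|c|^{-\rho}F_h(c)$.
\end{lem}

\begin{proof}
By definition,
\[
W^2_{P_h}(1)=\int_{\Lambda_2\bs N}\ \sum_{\gamma\in\Lambda_1\bs g_1\Gamma g_2^{-1}}f_h(\gamma n)\,\overline{\psi_2(n)}\,dn .
\]
Only $\gamma\in G^\circ$ contribute, and $\Lambda_2$ acts freely on $\Lambda_1\bs G^\circ$. The double coset of $\gamma=n_1wcn_2$ thus contributes
\[
\int_Nf_h(n_1wcn_2n)\,\overline{\psi_2(n)}\,dn=\psi_1(n_1)\psi_2(n_2)\,|c|^{-\rho}F_h(c).\qedhere
\]
\end{proof}

\subsection{The Spectral Side}
We say that a function on $G^\circ$ or on $L$ is \emph{split} if it is a finite sum of products $\prod_\nu h_\nu$ of smooth compactly supported functions on the $r$ factors.

\subsubsection{Bessel functions}

\begin{thm}\label{thm: kernel}
{\rm(1)} For $r=1$, the integrals over $\|u\|>1$ and $\|u\|\leq1$ in \eqref{eq: Bessel} extend to entire functions of $s$. For each $s$, the function $\CJ_{\sigma,s}$ is continuous on $L$.

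{\rm(2)} Let $r\geq1$, $s\in\BC^r$ and $v\in V_\sigma$, and let $h\in C_c^\infty(G^\circ)$ be split. There is a unique $\phi\in I(\sigma,s)$ such that
\begin{equation}\label{eq: def phi}
\langle\phi,\phi'\rangle=\int_Gh(g)\,\langle v,\Jac_{\psi_1}R(g)\phi'\rangle\,dg\qquad\text{for all }\phi'\in I(\sigma,-\bar s),
\end{equation}
and it satisfies $\Jac_{\psi_2}\phi=\widehat{F_h}(\sigma,s)\,v$.
\end{thm}

\begin{proof}
Uniqueness follows from the non-degeneracy of the pairing. If $h$ and $v$ are pure tensors, the tensor product of the solutions for the groups $G_\nu$ satisfies \eqref{eq: def phi} for pure tensors $\phi'$, hence for all $\phi'$ by density. The Jacquet integrals and the Bessel transform also factor. So we may assume that $r=1$.

\emph{Step 1: the singular support.} Let $S=P\bs G$ and let $\infty\in S$ be the trivial coset. Since the rank is one, $S\smallsetminus\{\infty\}=\{Pwn:n\in N\}$. We view $I(\sigma,s)$ as the space of smooth sections of a vector bundle on $S$, and continuous antilinear forms on $I(\sigma,-\bar s)$ as generalized sections of the same bundle. Define a generalized section $\zeta$ by
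\[
\langle\zeta,\phi'\rangle=\langle v,\Jac_{\psi_1}\phi'\rangle .
\]
If $\phi'$ vanishes near $\infty$, its Jacquet integral runs over a compact set and is valid for all $s$. Hence, away from $\infty$, $\zeta$ is the smooth section
\begin{equation}\label{eq: zeta}
\zeta(nbwn')=\psi_1(n')\,\sigma_{s+\rho}(b)\,v,\qquad n,n'\in N,\ b\in L.
\end{equation}
For $\Re s<0$ the Jacquet integral on $I(\sigma,-\bar s)$ converges absolutely, so $\zeta$ is an integrable section on all of $S$, given by \eqref{eq: zeta}.

The generalized section $\phi=\int_Gh(g)R(g^{-1})\zeta\,dg$ is smooth, because $h$ is smooth and $G$ acts transitively on $S$. It satisfies \eqref{eq: def phi}. The translate $R(g^{-1})\zeta$ is smooth away from the point $Pg$, and $Pg\neq\infty$ for $g\in G^\circ$.

\emph{Step 2: separating the singularities.} Let $U\subset G^\circ$ be any compact set containing the support of $h$. Choose a real $\chi\in C^\infty(S)$ that vanishes near $\infty$ and equals $1$ near $\{Pg:g\in U\}$. For $v'\in V_\sigma$ let $\phi'_{v'}\in I(\sigma,-\bar s)$ be the section with $\phi'_{v'}(wn)=\chi(wn)\psi_2(n)v'$; it is smooth since it vanishes near $\infty$. For $g\in U$ define $j_0(g),j_\infty(g)\in V_\sigma$ by
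\[
\langle j_0(g),v'\rangle=\langle v,\Jac_{\psi_1}R(g)\phi'_{v'}\rangle,\qquad j_\infty(g)=\Jac_{\psi_2}\big((1-\chi)R(g^{-1})\zeta\big).
\]
In each case a Jacquet integral is applied to a \emph{smooth} section. The restrictions of these sections to $K$, as elements of $C^\infty(K,V_\sigma)$, depend continuously on $g$ and holomorphically on $-\bar s$ and $s$, respectively. By (W1), $j_0$ and $j_\infty$ are continuous in $g$ and entire in $s$.

We have $\langle\Jac_{\psi_2}(\chi\phi),v'\rangle=\langle\phi,\phi'_{v'}\rangle$, so \eqref{eq: def phi} gives $\Jac_{\psi_2}(\chi\phi)=\int h\,j_0$. Also $(1-\chi)\phi=\int h(g)(1-\chi)R(g^{-1})\zeta\,dg$ is the integral of a continuous function with values in $I(\sigma,s)$, so $\Jac_{\psi_2}((1-\chi)\phi)=\int h\,j_\infty$. Therefore
\begin{equation}\label{eq: J phi}
\Jac_{\psi_2}\phi=\int_Gh(g)\big(j_0(g)+j_\infty(g)\big)\,dg .
\end{equation}

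\emph{Step 3: evaluation.} Since $\langle j_0(g),v'\rangle=\langle R(g^{-1})\zeta,\phi'_{v'}\rangle$, Step 1 and the definition of $\Jac_{\psi_2}$ give
\begin{align*}
j_0(g)&=\int_N\chi(wn)\,\zeta(wng^{-1})\,\overline{\psi_2(n)}\,dn,&&\Re s<0,\\
j_\infty(g)&=\int_N(1-\chi(wn))\,\zeta(wng^{-1})\,\overline{\psi_2(n)}\,dn,&&\Re s>0 .
\end{align*}
Write $g=n_1wcn_2$ and substitute $n=c^{-1}ucn_2$. Then $dn=|c|^{-2\rho}du$ and
\[
wng^{-1}=(wc^{-1}w^{-1})(wuw^{-1})\,n_1^{-1}.
\]
By \eqref{eq: zeta} and $|wc^{-1}w^{-1}|=|c|$, the expression $\zeta(wng^{-1})\overline{\psi_2(n)}\,dn$ becomes
\[
\frac{\overline{\psi_1(n_1)\psi_2(n_2)}}{|c|^\rho}\ \sigma_s(wc^{-1}w^{-1})\,\sigma_{s+\rho}(b(u))\,v\ \psi_1(u^*)\,\overline{\psi_2(c^{-1}uc)}\,du .
\]
As a function of $u$, the cutoff $\chi(wn)$ has compact support and equals $1$ near $u=1$. Replace it by the characteristic function of $\|u\|\leq1$. This adds to $j_0$, and subtracts from $j_\infty$, one and the same integral over a compact subset of $N\smallsetminus\{1\}$, which is entire in $s$. Hence both halves of \eqref{eq: Bessel} are entire, and for every $s$
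\[
j_0(g)+j_\infty(g)=\overline{\psi_1(n_1)\psi_2(n_2)}\,|c|^{-\rho}\,\CJ_{\sigma,s}(c)\,v .
\]
As $U$ and $v$ are arbitrary, this proves (1). Inserting it into \eqref{eq: J phi} and using \eqref{eq: Haar} proves (2).
\end{proof}

\subsubsection{Computing the spectral side}

\begin{lem}\label{lem: spectral}
Let $h\in C_c^\infty(G^\circ)$ be split. For every $\pi\in\Pi$,
\[
W^2_{(P_h)_\pi}(1)=\big\langle\widehat{F_h}(\sigma_\pi,s_\pi)\,\CG_\pi\CA_1(\pi),\CA_2(\pi)\big\rangle .
\]
This is zero if one of the two functionals \eqref{eq: coefficient} vanishes.
\end{lem}

\begin{proof}
Put $\phi=\iota_\pi\Phi_\pi P_h$ and let $\phi'\in I(\sigma_\pi,-\bar s_\pi)$. Using \eqref{eq: Parseval}, \eqref{eq: unfolding}, \eqref{eq: coefficient} and \eqref{eq: gamma} in this order, we find
\begin{align*}
\langle\phi,\phi'\rangle=(P_h,E_\pi\iota_\pi^*\phi')
&=\int_Gh(g)\,\langle\CA_1(\pi),\Jac_{\psi_1}\iota_\pi\iota_\pi^*R(g)\phi'\rangle\,dg\\
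&=\int_Gh(g)\,\langle\CG_\pi\CA_1(\pi),\Jac_{\psi_1}R(g)\phi'\rangle\,dg .
\end{align*}
Theorem \ref{thm: kernel} gives $\Jac_{\psi_2}\phi=\widehat{F_h}(\sigma_\pi,s_\pi)\CG_\pi\CA_1(\pi)$, while $W^2_{(P_h)_\pi}(1)=\langle\Jac_{\psi_2}\phi,\CA_2(\pi)\rangle$ by \eqref{eq: coefficient}. For the last assertion, note that the left side does not depend on the choice of $\CA_i(\pi)$, and that $\CA_i(\pi)=0$ is then an allowed choice for one $i$.
\end{proof}

\subsection{The Kloosterman-Spectral Formula}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
It remains to prove (1) and (3). Write $B_F(\pi)$ for the integrand in \eqref{eq: main}. Let $F$ be supported in $Ca$, with $a\in A^+$, and suppose first that $F$ is split. Fix a split $\eta\in C_c^\infty(N)$, that is, a product of functions on the $N_\nu$, with $\int\eta=1$. Define
\[
h(n_1wcn_2)=\eta(n_1)\psi_1(n_1)\cdot|c|^{-\rho}F(c)\cdot|a|^{2\rho}\,\eta(an_2a^{-1})\psi_2(n_2).
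\]
Then $h$ is split and $F_h=F$. Formula \eqref{eq: main} follows from \eqref{eq: Whittaker} and Lemmas \ref{lem: geometric} and \ref{lem: spectral}.

Next put $h_0=R(a)h$. Since $n_1wcn_2a=n_1w(ca)(a^{-1}n_2a)$, we have
\[
h_0(n_1wcn_2)=|a|^\rho\,\eta(n_1)\psi_1(n_1)\cdot|c|^{-\rho}F(ca)\cdot\eta(n_2)\psi_2(a^{-1}n_2a).
\]
The support of $h_0$ lies in a compact subset of $G^\circ$ that depends only on $C$ and $\eta$. The derivatives of $n\mapsto\psi_2(a^{-1}na)$ are bounded uniformly for $a\in A^+$. Hence $\|P_{h_0}\|_\kappa\ll|a|^\rho\|F\|_{C^\kappa}$ by \eqref{eq: norm Poincare}. From $P_h=R(a^{-1})P_{h_0}$ we get
\[
B_F(\pi)=W^2_{(P_{h_0})_\pi}(a^{-1}).
\]
Now \eqref{eq: main bound} follows from \eqref{eq: Whittaker bound} and \eqref{eq: Xi}.

Finally let $F\in C_c^\kappa(L)$ be arbitrary with support in $Ca$, and fix a compact product set $C'$ whose interior contains $C$. There are split functions $F_m$ supported in $C'a$ that converge to $F$ in $C^\kappa$. The left side of \eqref{eq: main} converges, being a fixed finite sum. We have $B_{F_m}\to B_F$ pointwise, because $\CJ_{\sigma,s}$ is continuous. By \eqref{eq: main bound} with $\Pi'=\Pi$ and $\theta=\rho$, the sequence $(B_{F_m})$ is Cauchy in $L^1(\Pi)$. Thus $B_{F_m}\to B_F$ in $L^1(\Pi)$, and both \eqref{eq: main} and \eqref{eq: main bound} pass to the limit.
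\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: noncompact}]
By Lemma \ref{lem: spectral} and the approximation above, $B_{F_T}$ vanishes outside $\Pi'$. Let $T'\geq T\geq1$. A smooth dyadic partition of unity in each $|c_\nu|$ splits $F_{T'}-F_T$ into pieces supported in sets $Ca$. Here $C$ is a fixed compact set, each $|a_\nu|$ belongs to $\{1,2,4,\dots\}$, and $\max_\nu|a_\nu|\gg T$. The piece indexed by $a$ has $C^\kappa$-norm $O(\prod_\nu|a_\nu|^{-\theta_\nu-\varepsilon})$. Summing \eqref{eq: main bound} over $a$ gives $\|B_{F_{T'}}-B_{F_T}\|_{L^1(\Pi)}\ll T^{-\varepsilon/2}$. The corollary follows on applying \eqref{eq: main} to $F_T$.
\end{proof}

\section{An Explicit Formula for Real Hyperbolic Groups}

\subsection{ }
Let $G=\SO_0(n+1,1)$, realized as the group of orientation preserving M\"obius transformations of $\BR^n\cup\{\infty\}$. Then $N=\BR^n$ acts by translations, $L$ consists of the linear maps $c=|c|m$ with $m\in\SO(n)$, and $\rho=n/2$. Let $du$ be Lebesgue measure. Denote by $r_u$ the reflection in the hyperplane $u^\perp$, put $\tau=r_{(1,0,\dots,0)}$, and take $w(x)=\tau x/|x|^2$.

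The map $wuw^{-1}$ sends $-w(u)$ to $\infty$, and its derivative at $0$ is the identity. The derivative of $w$ at $x$ is $|x|^{-2}\tau r_x$. Comparing with an element of $Nb(u)wu^*$, we find
\[
u^*=\tau u/|u|^2,\qquad b(u)=|u|^{-2}\,\tau r_u .
\]
Write $\psi_j(u)=e^{i\langle\lambda_j,u\rangle}$ and $Y(u)=\sigma(\tau r_u)$. Then \eqref{eq: Bessel} reads
\begin{equation}\label{eq: Bessel SO}
\CJ_{\sigma,s}(c)=|c|^s\sigma(\tau m^{-1}\tau)\int_{\BR^n}^{\mathrm{reg}}\frac{Y(u)}{|u|^{2s+n}}\exp\Big(-i\frac{\langle\xi,u\rangle}{|u|^2}-i\langle\eta,u\rangle\Big)du,
\end{equation}
where
\[
\xi=-\tau\lambda_1,\qquad\eta=m\lambda_2/|c| .
\]
The function $Y$ is homogeneous of degree $0$ and is an even polynomial on the unit sphere. So it is a finite sum $Y=\sum_lY_l$, where $Y_l$ is homogeneous of degree $0$ and restricts on the sphere to a matrix-valued spherical harmonic of degree $2l$. For $s\notin\BZ$ and $\xi,\eta\neq0$ define
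\begin{equation}\label{eq: M}
\CM_s(\xi,\eta)=\pi^{n/2}\sum_l\sum_{k=0}^\infty\frac{(-1)^l\,\Gamma(l-s-k)}{k!\,\Gamma(l+s+k+n/2)}\,\langle\xi,\nabla_\eta\rangle^k\Big\{|\eta/2|^{2s+2k}\,Y_l(\eta)\Big\}.
\end{equation}
The expression in braces is $O(C^k)$ on a complex neighborhood of $\eta$, for some constant $C$. By Cauchy's estimates, its $k$-th derivative divided by $k!$ also grows at most exponentially. The quotient of gamma functions is $O(C^k/k!^2)$. So the series converges locally uniformly for $s\notin\BZ$.

\begin{thm}\label{thm: series}
For every $\sigma$ and every $s\notin\BZ$,
\[
\CJ_{\sigma,s}(c)=|c|^s\,\sigma(\tau m^{-1}\tau)\big(\CM_s(\xi,\eta)+\CM_{-s}(\eta,\xi)\big).
\]
At integers $s$ the formula holds as a limit.
\end{thm}

\begin{proof}
Let $H_s(\xi,\eta)$ be the continuation of the part $|u|>1$ of the integral in \eqref{eq: Bessel SO}. The substitution $u\mapsto u/|u|^2$ shows that the part $|u|\leq1$ is $H_{-s}(\eta,\xi)$.

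Let $\Re s>0$ and $2s\notin\BZ$. Expanding the first exponential, we get by dominated convergence
\[
H_s(\xi,\eta)=\sum_{k=0}^\infty\int_{|u|>1}Q_k(u)\,e^{-i\langle\eta,u\rangle}du,\qquad Q_k(u)=\frac{(-i\langle\xi,u\rangle)^k\,Y(u)}{k!\,|u|^{2s+2k+n}} .
\]
We regard $Q_k$ and $Q_k\mathbf 1_{|u|\leq1}$ as tempered distributions on $\BR^n$, by meromorphic continuation in $s$ from a left half-plane. By \cite[Chapter IV, Theorem 4.1]{SW} and continuation, the Fourier transform of $Y_l(u)|u|^{-2s-n}$ at $\eta\neq0$ is
\[
(-1)^l\,\pi^{n/2}\,\frac{\Gamma(l-s)}{\Gamma(l+s+n/2)}\,|\eta/2|^{2s}\,Y_l(\eta).
\]
Multiplication by $-i\langle\xi,u\rangle$ corresponds to $\langle\xi,\nabla_\eta\rangle$. So the Fourier transform of $Q_k$ is the sum of the terms with index $k$ in \eqref{eq: M}. The Fourier transform of $Q_k\mathbf 1_{|u|\leq1}$ is found by expanding $e^{-i\langle\eta,u\rangle}$ and integrating in polar coordinates. Subtracting and summing over $k$, we obtain $H_s=\CM_s-\CR_s$, where
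\[
\CR_s(\xi,\eta)=\sum_{k,j\geq0}\frac{(-i)^{k+j}}{k!\,j!\,(j-k-2s)}\int_{S^{n-1}}Y(\vartheta)\,\langle\xi,\vartheta\rangle^k\langle\eta,\vartheta\rangle^j\,d\vartheta .
\]
This identity extends analytically to all $s$ with $2s\notin\BZ$. Interchanging $j$ and $k$ shows that $\CR_{-s}(\eta,\xi)=-\CR_s(\xi,\eta)$. Hence
\[
H_s(\xi,\eta)+H_{-s}(\eta,\xi)=\CM_s(\xi,\eta)+\CM_{-s}(\eta,\xi)
\]
for $2s\notin\BZ$. The remaining values follow by continuity, the left side being entire.
\end{proof}

For example, let $\sigma$ be trivial. Expanding $|\eta+t\xi|^{2s+2k}$ in powers of $t$ and using Euler's reflection formula, we get
\[
\CM_s(\xi,\eta)=-\frac{\pi^{n/2+1}}{\sin\pi s}\,|\eta/2|^{2s}\sum_{\alpha,\beta\geq0}\frac{(-\langle\xi,\eta\rangle/2)^\alpha\,(|\xi||\eta|/4)^{2\beta}}{\alpha!\,\beta!\,\Gamma(s+\beta+1)\,\Gamma(s+\alpha+2\beta+n/2)} ,
\]
which may be compared with the spherical kernel of \cite{MW1}.

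\subsection{ }\label{sec: PGL2}
Let $n=2$, so that $G=\PGL_2(\BC)$, $N=\BC$, $L=\BC^\times$, $\tau z=-\bar z$ and $w(z)=-1/z$. Put $[z]=z/|z|$ and let $\sigma(m)=m^d$ with $d\in\BZ$. Then $Y(u)=[u]^{-2d}$, only $l=|d|$ occurs, and $\langle\xi,\nabla_\eta\rangle=\xi\partial_\eta+\bar\xi\partial_{\bar\eta}$. The braces in \eqref{eq: M} contain $(\eta/2)^{s+k-d}(\bar\eta/2)^{s+k+d}$. The binomial theorem and the reflection formula give
\begin{align*}
\CM_s(\xi,\eta)&=-\frac{\pi^2\,|\eta/2|^{2s}[\eta]^{-2d}}{\sin\pi s}\sum_{\alpha\geq0}\frac{(-\xi\bar\eta/4)^\alpha}{\alpha!\,\Gamma(s+d+\alpha+1)}\sum_{\beta\geq0}\frac{(-\bar\xi\eta/4)^\beta}{\beta!\,\Gamma(s-d+\beta+1)}\\
&=-\frac{\pi^2}{\sin\pi s}\,|\eta/\xi|^s\,[\xi\eta]^{-d}\,J_{s+d}(z)J_{s-d}(\bar z),\qquad z^2=\xi\bar\eta .
\end{align*}

We now pass to the conventions of \cite{Qi1}. Thus $dn$ is twice Lebesgue measure, $\mu_{s,d}(c)=|c|^{2s}[c]^d=\sigma_{2s}(c)$, and $\psi_j(u)=\exp(4\pi i\,\Re(\omega_ju))$. Then $\xi=4\pi\omega_1$ and $\bar\eta=4\pi\omega_2/c$. With $z=4\pi\sqrt{\omega_1\omega_2/c}$, Theorem \ref{thm: series} becomes
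\[
\CJ_{\sigma,2s}(c)=\frac{2\pi^2\mu_{s,d}(\omega_2/\omega_1)}{\sin2\pi s}\big(J_{-2s-d}(z)J_{-2s+d}(\bar z)-J_{2s+d}(z)J_{2s-d}(\bar z)\big).
\]
This is the kernel of \cite{BMo,Qi2}, obtained here without local functional equations. Our measures $d^\times c$ and $dg$ are $1/4\pi$ and $\pi$ times those of \cite{Qi1}. Hence the Bessel transform of $c\mapsto F(\omega_1\omega_2/c)$ at $(\sigma,2s)$ is
\[
\tfrac\pi2\,\mu_{s,d}(\omega_2/\omega_1)\,\widetilde F(s,d),
\]
where $\widetilde F$ denotes the transform in \cite[Theorem 2.1]{Qi1}.

Let $\Gamma$ be cofinite and $g_1=g_2=1$. In the rest of this subsection, the symbols $\varphi_\pi$, $\phi_{s,d}$, $a_\omega$, $A_\omega=(2\pi)^{2s}\mu_{s,d}(\omega)a_\omega$, $G_{s,d}$, $m_\fra$ and $Z^\fra_\Gamma$ have the meaning given to them in \cite[\S\S 2, 5]{Qi1}.

For an infinite dimensional discrete component $\pi\cong\pi_d(s)$, choose $\iota_\pi$ with $\iota_\pi\varphi_\pi=\phi_{s,d}$. Then $\overline{\CA_j(\pi)}=|\Lambda_\infty|\,a_{\omega_j}(\varphi_\pi)$. In our normalization $(\varphi_\pi,\varphi_\pi)=\pi$ and $\langle\phi_{s,d},\phi_{-\bar s,d}\rangle=2\pi/(2|d|+1)$, so that $\iota_\pi\iota_\pi^*\phi_{-\bar s,d}=2\phi_{s,d}/(2|d|+1)$. By \cite[Lemma 5.1]{Qi1},
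\[
\CG_\pi=\frac{2\,(2\pi|\omega_1|)^{4\Re s}}{(2|d|+1)\,G_{s,d}} .
\]
The term of $\pi$ in Theorem \ref{thm: main}\,(2) is therefore
\[
\pi|\Lambda_\infty|^2\,\frac{A_{\omega_2}(\varphi_\pi)\overline{A_{\omega_1}(\varphi_\pi)}}{(2|d|+1)\,G_{s,d}}\,\widetilde F(s,d).
\]
For the continuous spectrum we have $v_\fra=1/m_\fra$, and $\mathfrak X_\fra$ is indexed by $d\in m_\fra\BZ$. Our Eisenstein series is $1/m_\fra$ times that of \cite{Qi1}, so $\overline{Z_j}=Z^\fra_\Gamma(\mu;0,\omega_j)/m_\fra$, and our variable $t$ is twice the one used there. The constant in front of the integral is thus
\[
\frac{m_\fra}{4\pi|\Lambda_\fra|}\cdot\frac1{m_\fra^2}\cdot2\cdot\frac\pi2=\frac1{4m_\fra|\Lambda_\fra|}.
\]
Both terms agree with \cite[Theorem 2.1]{Qi1}, which is consequently a special case of Theorem \ref{thm: main}.

\end{document}
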